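\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Cusps of hybrid hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flat metrics on cusp cross-sections of arithmetic real hyperbolic manifolds are exactly the rational ones. We extend this classification to a class of nonarithmetic manifolds. For each real quadratic field $K$ and in every dimension, we determine which flat tori are cusp cross-sections of lattices lying in the $K$--points of a rational orthogonal group. The existence statement also covers all flat manifolds of diagonal type or of dimension at most four. For each real multiquadratic field, we determine the closed totally geodesic submanifolds of the cusp cross-sections, with no condition on holonomy. The main tool is a way of gluing arithmetic pieces along hypersurfaces that cross at oblique angles.
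\end{abstract}

\section{Introduction and main results}

\subsection{Cusp shapes}

In this article hyperbolic manifolds are real hyperbolic, complete, and of finite volume, unless we say otherwise. A cusp cross-section of a hyperbolic $(n+1)$--manifold is a closed flat $n$--manifold. Its metric is well defined up to scale, and the similarity class is called a \emph{cusp shape}.

Long and Reid \cite{LR} showed that every closed flat manifold is diffeomorphic to a cusp cross-section of an arithmetic orbifold. McReynolds \cite{M1,M2} classified the cusp cross-sections of arithmetic orbifolds, both smoothly and geometrically, and in \cite{M3} he replaced orbifolds by manifolds. In the real case his result reads as follows: \emph{a closed flat manifold is similar to a cusp cross-section of an arithmetic hyperbolic manifold if and only if the Gram matrix of its translation lattice is rational up to scale} (\cite[Theorem 3.7]{M2}, \cite[Corollary 6.1]{M3}). This settled Nimershiem's conjecture \cite{Ni} that cusp shapes are dense. McCoy and Sell \cite{MS} later determined the arithmetic commensurability classes in which a given flat manifold occurs.

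Much less is known without arithmeticity. Irrational shapes are plentiful among hyperbolic $3$--manifolds (see \cite{MMT} for one family). In arbitrary dimension the standard source is the hybrid construction of Gromov and Piatetski-Shapiro \cite{GPS}. It glues arithmetic pieces along disjoint hypersurfaces, so its cusps are stacks of parallel rational slabs.

Let $K\subset\R$ be a number field. We call a hyperbolic $(n+1)$--manifold \emph{$K$--rational} if its fundamental group is conjugate into $\Ort(q;K)$ for some quadratic form $q$ of signature $(n+1,1)$ with coefficients in $\Q$. Up to finite covers, cusped arithmetic manifolds are $\Q$--rational. Emery and Mila \cite{EM} showed that gluings of arithmetic pieces are \emph{pseudo-arithmetic}. For cusped manifolds this makes them virtually $K$--rational for a real multiquadratic field $K=\Q(\sqrt{d_1},\dots,\sqrt{d_r})$. We study the cusp shapes of $K$--rational manifolds.

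\subsection{Classifying cusp shapes over quadratic fields}

A \emph{rational Euclidean space} is a $\Q$--vector space $V$ with a positive definite rational quadratic form. We write $V_K=V\otimes K$ and $V_\R=V\otimes\R$, and $\Ort(V)$ denotes the group of rational isometries. A closed flat manifold has a \emph{$K$--shape} if it is similar to $V_\R/B$ with $B<V_K\rtimes\Ort(V)$ for some such $V$. For a torus this says that the lattice can be placed in $V_K$. The theorem quoted above says that the arithmetic cusp shapes are the $\Q$--shapes.

\begin{thm}[Quadratic classification theorem]\label{T:Tori}
Let $K$ be a real quadratic field and $n\ge2$. A flat $n$--torus is similar to a cusp cross-section of a $K$--rational hyperbolic $(n+1)$--manifold if and only if it has a $K$--shape.
\end{thm}

In particular, $\R^n/\Lambda$ is a cusp shape for \emph{every} lattice $\Lambda$ of $\R^n$ whose vectors have coordinates in $\Q(\sqrt d)$. If the shape is not rational, no manifold realizing it is arithmetic.

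The existence statement extends beyond tori. The translation lattice $\Lambda$ of a flat manifold gives a representation of the holonomy group on $\Lambda\otimes\Q$. We call an isotypic component of this representation \emph{scalar} if the holonomy group acts on it through $\{\pm1\}$. The manifold has \emph{diagonal type} if all components are scalar.

\begin{thm}\label{T:Holonomy}
Let $M$ be a closed flat $n$--manifold such that every isotypic component of its rational holonomy representation is scalar or has dimension at most three. If $M$ has a $K$--shape for a real quadratic field $K$, then $M$ is similar to a cusp cross-section of a $K$--rational hyperbolic $(n+1)$--manifold.
\end{thm}

\begin{cor}\label{C:Low}
The conclusion of Theorem \ref{T:Holonomy} holds for all flat manifolds of diagonal type and all flat manifolds of dimension at most four.
\end{cor}

\subsection{Submanifolds of cusp cross-sections}

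If the dimension of the cusp is allowed to grow, we obtain a classification for all holonomy groups and all real multiquadratic fields. A symmetric matrix over a totally real field is \emph{totally positive} if all of its Galois conjugates are positive definite.

\begin{thm}[Stable classification theorem]\label{T:Stable}
Let $K$ be a real multiquadratic field and $M$ a closed flat manifold. The following are equivalent.
\begin{description}
\item[(a)] $M$ is similar to a totally geodesic submanifold of a cusp cross-section of a $K$--rational hyperbolic manifold.
\item[(b)] After scaling, the Gram matrix of the translation lattice of $M$ has entries in $K$ and is totally positive.
\end{description}
\end{thm}

\subsection{Gluing along crossing hypersurfaces}

All existence statements come from one construction, Theorem \ref{T:Slab}. In the cusp, we cut a flat manifold along an arrangement of hyperplanes and insert a slab at each of them. New cells appear where the slabs cross, as in de Bruijn's dual of a multigrid \cite{dB}. Each cell has a rational metric, although their union in general does not. We extend every cell to a piece of an arithmetic manifold, and the pieces fit together without cone singularities.

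The closest earlier constructions are that of \cite{GPS} and the hyperbolized cubes of Charney and Davis \cite{CD}, in which the hypersurfaces meet at right angles. Controlling intersections of hypersurfaces by congruence conditions goes back to Millson \cite{Mi}. Our last step is a case of the separability and torsion results of \cite{M1,M3}, and we include a short proof of it.

The natural goal is to decide whether every flat metric with algebraic Gram matrix is a cusp shape in every dimension. We do not reach it. We also do not realize all $K$--shapes when $[K:\Q]\ge4$, or when the holonomy is arbitrary. The necessity statements concern $K$--rational manifolds only, and there are hyperbolic $4$--manifolds that are not pseudo-arithmetic \cite{Ko}.

\section{Preliminaries}

\subsection{Bieberbach groups}

Let $B$ be the fundamental group of a closed flat manifold, with translation lattice $\Lambda$ and holonomy group $\theta=B/\Lambda$. Put $W=\Lambda\otimes\Q$. The group $H^1(\theta;W_\R/W)$ vanishes, so after a change of origin $B<W\rtimes\theta$. We then call $B$ a \emph{Bieberbach group on $W$}. The linear part of $\gamma\in B$ is written $\bar\gamma$. Each $\theta$--invariant inner product on $W_\R$ gives a flat metric on $W_\R/B$.

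\subsection{Cusps of $K$--rational manifolds}

Let $\cH=\Q v_0\oplus\Q v_\infty$ be the quadratic plane in which $v_0$ and $v_\infty$ are isotropic and $\ip{v_0,v_\infty}=-1$.

\begin{lemma}\label{L:Necessary}
The translation lattice of a cusp of a $K$--rational hyperbolic $(n+1)$--manifold is similar to a lattice of $V_\R$ contained in $V_K$, for some rational Euclidean space $V$.
\end{lemma}

\begin{proof}
Let the fundamental group lie in $\Ort(q;K)$. A nontrivial translation $g$ of the cusp is unipotent, and the image of $(g-1)^2$ is the isotropic line that it fixes. So this line is spanned by a $K$--vector $v$. Choose an isotropic $K$--vector $v'$ with $\ip{v,v'}=-1$, and let $U$ be the orthogonal complement of $v,v'$ in $K^{n+2}$. Send each translation $g$ to the $U$--component of $gv'$. Up to scale, this identifies the translation lattice with a lattice of $U\otimes_K\R$ contained in $U$.

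If $n\ge3$, then $q$ is isotropic over $\Q$ by Meyer's theorem. Hence $q\cong V\perp\cH$, and $U\cong V_K$ by Witt cancellation. If $n\le2$, a form of rank $n$ is determined up to a scalar by its discriminant, and the discriminant of $U$ is represented by a positive rational number.
\end{proof}

Lemma \ref{L:Necessary} proves the direct implication of Theorem \ref{T:Tori}. It also proves that (a) implies (b) in Theorem \ref{T:Stable}. Indeed, a finite index subgroup of the translation lattice of $M$ lies in that of the cusp, and linearly independent vectors of $V_K$ have a totally positive Gram matrix.

\section{Slab systems and the gluing theorem}

\subsection{Slab systems}

Let $K\subset\R$ be a number field and $B$ a Bieberbach group on an $n$--dimensional space $W$. Let $V$ be an $n$--dimensional rational Euclidean space on which $\theta$ acts by isometries. Consider the following data:
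\begin{itemize}
\item a finite $\theta$--set $A$;
\item for each $a\in A$, an affine function $\xi_a\colon W\to\Q$ with linear part $\eta_a$, and a vector $w_a\in V_K$;
\item a $\Q$--linear map $P_0\colon W\to V_K$.
\end{itemize}
The hyperplanes to be cut are given by $\xi_a\in\Z$, and $w_a$ is the displacement across the slab inserted there. Put $E=W\oplus\Q^A$ and
\[
\Pi\colon E\to V_K,\qquad \Pi(x,s)=P_0x+\sum_a s_aw_a .
\]
Linear and affine maps are extended to real points without change of notation. A subset $I\subset A$ is \emph{independent} if the family $(\eta_a)_{a\in I}$ is linearly independent. In that case
\[
U_I=\{(x,s)\in E:\ \eta_a(x)=0\text{ for }a\in I,\quad s_a=0\text{ for }a\notin I\}
\]
has dimension $n$. We call the data a \emph{slab system} if the following hold.
\begin{description}
\item[(S1)] The maps $P_0$ and $a\mapsto w_a$ are $\theta$--equivariant, and $\xi_{\bar\gamma a}\circ\gamma-\xi_a$ is a constant integer for all $\gamma\in B$ and $a\in A$.
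\item[(S2)] If $I$ is not independent, then some integer combination of the $\xi_a$, $a\in I$, is a constant that is not an integer.
\item[(S3)] $P_0\colon W_\R\to V_\R$ is invertible, and $\det\big(\eta_a(P_0^{-1}w_b)\big)_{a,b\in I}>0$ for all independent $I$.
\item[(S4)] There is a $\theta$--invariant rational quadratic form $Q$ on $E$ that agrees with $|\Pi(\cdot)|^2$ on $U_I$ for all independent $I$.
\end{description}

\begin{thm}[Gluing theorem]\label{T:Slab}
For a slab system, the map
\[
P\colon W_\R\to V_\R,\qquad Px=P_0x+\sum_a\eta_a(x)w_a
\]
is invertible. The manifold $W_\R/B$ with the metric $|Px|^2$ is similar to a cusp cross-section of a $K$--rational hyperbolic $(n+1)$--manifold.
\end{thm}

The proof occupies the rest of this section.

\subsection{The flat model}

Let $I_0\subset I_1$ be independent, $J=I_1\setminus I_0$, and $\varepsilon\in\{\pm1\}^J$. The \emph{corner} $C(I_0,I_1,\varepsilon)$ is the set of $(x,s)\in E_\R$ such that $\eta_a(x)=0$ for $a\in I_0$, $s_a=0$ for $a\notin I_1$, and
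\[
\eta_a(x)s_a=0,\qquad \varepsilon_a\eta_a(x)\le0\le\varepsilon_as_a\qquad\text{for }a\in J .
\]
It is a union of $2^{|J|}$ convex cones, one in each $(U_I)_\R$ with $I_0\subset I\subset I_1$. The next lemma is a form of the partition theorem of Samelson, Thrall and Wesler \cite{STW}.

\begin{lemma}\label{L:Corner}
$\Pi$ maps every corner homeomorphically onto $V_\R$, and it is an isometry for $Q$ on each of the cones.
\end{lemma}

\begin{proof}
The last claim is (S4). Let $X\subset W_\R$ be the common kernel of the $\eta_a$, $a\in I_1$. Choose $v_b\in W$, $b\in I_1$, with $\eta_a(v_b)=\delta_{ab}$, and let $x_0$ be the component of $x$ in $X$ along the $v_b$. Then $x_0$ and the numbers $t_a=\eta_a(x)+s_a$, $a\in I_1$, identify the corner with $X\times\R^{I_1}$. In these coordinates
\[
P_0^{-1}\Pi=x_0+\sum_{a\in I_1}\varphi_a(t_a),
\]
where on each half-line $\varphi_a(t)$ is either $tv_a$ or $tP_0^{-1}w_a$. Thus $\varphi_a(t_a)-\varphi_a(t_a')=(t_a-t_a')m_a$ for some $m_a$ on the segment from $v_a$ to $P_0^{-1}w_a$.

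By multilinearity, $\det(\eta_a(m_b))_{a,b\in I_1}$ is a convex combination of the determinants in (S3), the empty one being $1$. So it is positive, and $\Pi$ is injective on the corner. An injective, continuous, positively homogeneous map $\R^n\to\R^n$ is proper, and it is open by invariance of domain. Hence it is a homeomorphism.
\end{proof}

Consider the staircase
\[
\mathcal{S}=\bigcup_{k\in\Z}\big([k-1,k]\times\{k\}\big)\cup\big(\{k\}\times[k,k+1]\big)\subset\R^2
\]
and the set
\[
\cP=\{(x,s)\in E_\R:\ (\xi_a(x),s_a)\in\mathcal{S}\text{ for all }a\in A\}.
\]
Let $B$ act on $E$ by acting on $x$ and permuting the quantities $s_a-\xi_a(x)$ through $\theta$. By (S1) this action permutes the $s_a$ up to integers and preserves $\cP$. Its linear part is the natural action of $\theta$ on $E$.

\begin{lemma}\label{L:Flat}
The map $P$ is invertible. With the path metric defined by $Q$, the space $\cP$ is isometric to $V_\R$, and $\cP/B$ is isometric to $W_\R/B$ with the metric $|Px|^2$.
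\end{lemma}

\begin{proof}
At a point of $\cP$, the set $I_1=\{a:\xi_a(x)\in\Z\}$ is independent by (S2). Near that point $\cP$ is a translate of a corner. So $\Pi\colon\cP\to V_\R$ is a local isometry. The projection $\cP\to W_\R$ is proper, surjective and equivariant, and its fibers are cubes. Hence $\cP$ is connected and $B$ acts on it properly and cocompactly. Thus $\cP$ is complete and $\Pi|_\cP$ is an isometry. Now
\[
\Pi(x,s)-\sum_a\xi_a(0)w_a=Px+\sum_a(s_a-\xi_a(x))w_a .
\]
By (S1), this isometry turns $\gamma\colon x\mapsto\bar\gamma x+\tau$ into $y\mapsto\bar\gamma y+P\tau$. So $P\Lambda$ is a lattice, $P$ is invertible, and the resulting group is $PBP^{-1}$.
\end{proof}

\subsection{An ambient lattice}

The form $Q$ may be degenerate, so we enlarge $E$. Give $\bE=E\oplus E^*$ the nondegenerate $\theta$--invariant form
\[
\ip{(z,\phi),(z',\phi')}=Q(z,z')+\phi(z')+\phi'(z),
\]
where $Q(z,z)=Q(z)$. The group $B$ acts on $\bE$ by affine isometries with translation parts in $E$. Choose a finite $\theta$--invariant set $\cC$ spanning $E^\perp$, and put $\cA=(A\times\{0,1\})\sqcup\cC$. For $\alpha\in\cA$ define an affine function $f_\alpha$ on $\bE$ by
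\[
f_{(a,0)}=\xi_a,\qquad f_{(a,1)}=s_a,\qquad f_c=\ip{c,\cdot}\quad(c\in\cC).
\]
The first two kinds are composed with the projection to $E$. Let $\nu_\alpha\in\bE$ represent the linear part of $f_\alpha$. We call $(a,0)$ and $(a,1)$ \emph{partners}. For independent $I$ put
\[
\Sigma(I)=\cC\cup\{(a,0):a\in I\}\cup\{(a,1):a\notin I\},
\]
and let $N_I$ be the span of the $\nu_\alpha$, $\alpha\in\Sigma(I)$. Then $N_I^\perp=U_I$, which is positive definite by Lemma \ref{L:Corner}. So $\bE=N_I\perp U_I$.

Fix a $\theta$--invariant lattice $L\subset\bE$ containing all $\nu_\alpha$, and a positive integer $D$ with $D\ip{L,L}\subset\Z$. Fix $\kappa\ge1$ bounding the squared length of the orthogonal projection of every $\nu_\alpha$ to every $U_I$. Put
\[
\bV=\bE\perp\cH,\qquad \bL=L\oplus\Z v_0\oplus\Z v_\infty .
\]
For an integer $\ell>4\kappa D$, a point $z\in\bE_\R$ and $t>0$, set
\[
p(z,t)=\frac1t\Big(v_0+\ell z+\frac{\ell^2\ip{z,z}+t^2}{2}\,v_\infty\Big),\qquad
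\hat\nu_\alpha=\nu_\alpha-\ell f_\alpha(0)v_\infty .
\]
The $p(z,t)$ are exactly the vectors $y$ with $\ip{y,y}=-1$ and $\ip{y,v_\infty}<0$. They satisfy
\begin{equation}\label{E:Pairing}
\ip{p(z,t),v_\infty}=-1/t,\qquad \ip{p(z,t),\hat\nu_\alpha}=\ell f_\alpha(z)/t .
\end{equation}
An element $\gamma\colon z\mapsto\bar\gamma z+\tau$ of $B$ acts isometrically on $\bV$ by fixing $v_\infty$ and sending
\begin{equation}\label{E:Action}
e\mapsto\bar\gamma e+\ell\ip{\bar\gamma e,\tau}v_\infty\quad(e\in\bE),\qquad
v_0\mapsto v_0+\ell\tau+\tfrac12\ell^2\ip{\tau,\tau}v_\infty .
\end{equation}
Then $\gamma p(z,t)=p(\gamma z,t)$. Take $\ell$ so divisible that all $\hat\nu_\alpha$ lie in $\bL$ and $B$ preserves $\bL$. By (S1) and \eqref{E:Pairing},
\begin{equation}\label{E:Permute}
\gamma\hat\nu_\alpha\in\hat\nu_{\bar\gamma\alpha}+\ell\Z v_\infty .
\end{equation}

Let $\Gamma(m)$ be the principal congruence subgroup of level $m$ in $\Ort(\bL)$, and put $\Gamma_m=B\,\Gamma(m)$. If $\gamma\in B\cap\Gamma(\ell)$, then $\bar\gamma$ has finite order and is trivial on $L/\ell L$, so $\bar\gamma=1$ by Minkowski's lemma. Hence $\gamma\mapsto\bar\gamma$ extends to a homomorphism $\Gamma_\ell\to\theta$ that is trivial on $\Gamma(\ell)$.

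\subsection{Sheets and walls}

For $\Sigma\subset\cA$, a \emph{$\Sigma$--frame} is a family $u=(u_\alpha)_{\alpha\in\Sigma}$ such that
\[
u_\alpha\in\hat\nu_\alpha+\ell\bL,\qquad \ip{u_\alpha,u_\beta}=\ip{\nu_\alpha,\nu_\beta}\qquad(\alpha,\beta\in\Sigma).
\]
Let $R(u)\subset\bV$ be the orthogonal complement of the frame, and put
\[
H(u)=\{y\in R(u)_\R:\ip{y,y}=-1\}.
\]
By \eqref{E:Permute}, $\Gamma_\ell$ acts on frames by $(gu)_{\bar g\alpha}=g(u_\alpha)$. A \emph{sheet of type $I$} is a $\Sigma(I)$--frame $u$ with $I$ independent and $H(u)\ne\emptyset$.

\begin{lemma}\label{L:Sheets}
Let $u$ be a sheet of type $I$.
\begin{description}
\item[(a)] The assignment $\nu_\alpha\mapsto u_\alpha$ extends to an isometry from $N_I$ onto the span of $u$, and $R(u)\cong U_I\perp\cH$ over $\Q$. So $H(u)$ consists of two copies of hyperbolic $(n+1)$--space.
\item[(b)] The stabilizer of $u$ in $\Gamma_\ell$ acts on $H(u)$ as an arithmetic lattice, with finite kernel. There are finitely many $\Gamma_\ell$--orbits of sheets.
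\end{description}
\end{lemma}

\begin{proof}
Choose $\Sigma_0\subset\Sigma(I)$ indexing a basis of $N_I$. The $u_\alpha$, $\alpha\in\Sigma_0$, span a copy of $N_I$. By Witt's theorem its complement $R$ is isometric to $U_I\perp\cH$. For any other $\alpha\in\Sigma(I)$, the Gram conditions show that the projection of $u_\alpha$ to $R$ is isotropic. This projection is orthogonal to a point $y\in H(u)$, and $y^\perp\cap R_\R$ is positive definite. So the projection is zero, which proves (a).

The sheet is therefore determined by $(u_\alpha)_{\alpha\in\Sigma_0}$. Tuples with a given nondegenerate Gram matrix form a closed orbit of the orthogonal group of $\bV$. By Borel and Harish-Chandra \cite[Theorem 6.9]{BHC}, the lattice points on a closed orbit of a reductive $\Q$--group fall into finitely many orbits of an arithmetic subgroup. Finally, the elements of $\Gamma(\ell)$ fixing all $u_\alpha$ form a finite index subgroup of the stabilizer of $u$, and an arithmetic subgroup of $\Ort(R(u))$.
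\end{proof}

A \emph{wall} of a sheet $u$ is a frame $u'$ obtained by adding one vector $u_\alpha$, $\alpha\notin\Sigma(I)$. We say that it passes through the points of $H(u')$. Write $\bar u_\alpha$ for the projection of $u_\alpha$ to $R(u)$, and $\bar\nu_\alpha$ for the projection of $\nu_\alpha$ to $U_I$. The isometry of Lemma \ref{L:Sheets}(a) takes $\nu_\alpha-\bar\nu_\alpha$ to $u_\alpha-\bar u_\alpha$. Hence for two wall vectors $u_\alpha$ and $u'_\beta$ of the same sheet,
\begin{equation}\label{E:Difference}
\ip{u_\alpha,u'_\beta}-\ip{\nu_\alpha,\nu_\beta}=\ip{\bar u_\alpha,\bar u'_\beta}-\ip{\bar\nu_\alpha,\bar\nu_\beta}.
\end{equation}
In particular $\ip{\bar u_\alpha,\bar u_\alpha}=\ip{\bar\nu_\alpha,\bar\nu_\alpha}\le\kappa$. So the vectors of the walls meeting a compact subset of $H(u)$ form a bounded subset of $\bL$, and the walls are locally finite.

\begin{lemma}\label{L:Walls}
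Let $u$ be a sheet and $y\in H(u)$.
\begin{description}
\item[(a)] The vectors of $u$ and of all its walls through $y$ form a single $\Sigma$--frame $u^y$.
\item[(b)] The set $I_1=\{a:(a,0)\in\Sigma\}$ is independent.
\item[(c)] Some isometry of $\bV_\R$ takes $u^y_\alpha$ to $\nu_\alpha$ for all $\alpha\in\Sigma$, and takes $y$ into $\cH_\R$.
\end{description}
\end{lemma}

\begin{proof}
(a) Let $u_\alpha$ and $u'_\beta$ be wall vectors orthogonal to $y$. Their projections lie in the positive definite space $y^\perp\cap R(u)_\R$. By the Cauchy--Schwarz inequality, the right side of \eqref{E:Difference} has absolute value at most $2\kappa$. The left side lies in $(\ell/D)\Z$, so both sides vanish. If $\alpha=\beta$, then $u_\alpha-u'_\alpha$ is an isotropic vector of that positive definite space, so $u_\alpha=u'_\alpha$.

(b) Suppose $\sum_{\alpha\in\Sigma}k_\alpha\nu_\alpha=0$. Then $\sum k_\alpha u^y_\alpha$ is isotropic and orthogonal to both $u$ and $y$, so it is zero. If $I_1$ were dependent, (S2) would give integers $k_a$, $a\in I_1$, with $\sum k_a\xi_a=c\notin\Z$. Then
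\[
0=\sum k_au^y_{(a,0)}\equiv\sum k_a\hat\nu_{(a,0)}=-\ell c\,v_\infty \pmod{\ell\bL},
\]
which forces $c\in\Z$.

(c) By the first step of (b), $\nu_\alpha\mapsto u^y_\alpha$ extends to a linear map preserving the form. Its domain is the orthogonal sum of $N_I$ and a subspace of $U_I$, so it is nondegenerate. Extend the map by sending a vector of $\cH_\R$ of norm $-1$ to $y$, and apply Witt's theorem.
\end{proof}

By (b) and (c), the walls through a point of $H(u)$ are hyperplanes with linearly independent normals.

\subsection{The gluing}

Let $u'$ be a wall of the sheet $u$ with $H(u')\neq\emptyset$, obtained by adding $u_\alpha$. The partner $\alpha^*$ of $\alpha$ is an index of $u$. Deleting $u_{\alpha^*}$ from $u'$ gives a second sheet $u^*$, whose type is independent by Lemma \ref{L:Walls}(b). The frame $u'$ is a wall of $u^*$ as well. Its two sides are distinguished in $H(u)$ by the sign of $\ip{\cdot,u_\alpha}$, and in $H(u^*)$ by the sign of $\ip{\cdot,u_{\alpha^*}}$. For $y\in H(u')$ we have $u^y=(u^*)^y$, since each is the largest frame orthogonal to $y$ that contains $u'$. So the other walls of $u$ and of $u^*$ subdivide $H(u')$ in the same way.

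Take the disjoint union of the $H(u)$ over all sheets, and cut it along all walls into closed convex chambers. Along each wall $u'$, glue the positive side in $H(u)$ to the negative side in $H(u^*)$, and the negative side in $H(u)$ to the positive side in $H(u^*)$. The gluing map is the identity of $H(u')$. Call the resulting space $Y$. The group $\Gamma_\ell$ acts on it.

\begin{lemma}\label{L:Manifold}
$Y$ is a manifold locally isometric to hyperbolic $(n+1)$--space, and $\Gamma_\ell$ acts on it properly by isometries, with quotient of finite volume.
\end{lemma}

\begin{proof}
Let $y$, $\Sigma$ and $I_1$ be as in Lemma \ref{L:Walls}. Let $J$ be the set of $a$ for which both partners lie in $\Sigma$, and put $I_0=I_1\setminus J$. The gluings at $y$ involve only the sheets contained in $u^y$. There is one of these for each type $I$ with $I_0\subset I\subset I_1$.

Apply the isometry of Lemma \ref{L:Walls}(c). The sheet of type $I$ becomes the hyperboloid of $(U_I\perp\cH)_\R$. Its walls through $y$ become $\eta_a=0$ for $a\in J\setminus I$ and $s_a=0$ for $a\in J\cap I$. The gluing rule joins $\eta_a\le0$ to $s_a\ge0$, and $\eta_a\ge0$ to $s_a\le0$. So the chambers around $y$ are assembled into $2^{|J|}$ separate pieces. Near $y$, the piece indexed by $\varepsilon\in\{\pm1\}^J$ is
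\[
\{(z,v)\in C(I_0,I_1,\varepsilon)\times\cH_\R:\ Q(z)+\ip{v,v}=-1\}.
\]
By Lemma \ref{L:Corner}, the map $(z,v)\mapsto(\Pi z,v)$ is a homeomorphism from this set onto the hyperboloid of $(V\perp\cH)_\R$, and it is isometric on each chamber. This gives the required chart.

The chambers are locally finite in $Y$, and $\Gamma_\ell$ permutes them. So properness and finiteness of volume follow from Lemma \ref{L:Sheets}(b).
\end{proof}

The manifold $Y$ is disconnected. To control its ends, fix $\delta>0$ with $\sqrt\kappa\,\delta<1/D$ and $2\delta^2<1/D$. For $y$ in a sheet $H(u)$, put
\[
h(y)=\min\big(\{\delta\}\cup\{|\ip{y,v}|:\ 0\ne v\in\bL\cap R(u),\ \ip{v,v}=0\}\big).
\]
The projection of an isotropic $v\in R(u)$ to $y^\perp$ has length $|\ip{y,v}|$. Suppose $v,v'\in\bL\cap R(u)$ are isotropic and nonzero, with $|\ip{y,v}|<\delta$ and $|\ip{y,v'}|<\delta$. Since $\ip{\bL,\bL}\subset\frac1D\Z$, we obtain two facts.
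\begin{description}
\item[(H1)] Every wall vector $u_\alpha$ orthogonal to $y$ is orthogonal to $v$, because $|\ip{v,u_\alpha}|\le\sqrt\kappa\,\delta$.
\item[(H2)] The vectors $v$ and $v'$ are proportional, because $|\ip{v,v'}|\le2\delta^2$ forces them to be orthogonal.
\end{description}
By (H1), the functions $h$ on two sheets agree along a common wall. So $h$ is a positive $\Gamma_\ell$--invariant function on $Y$, and $\log h$ is $1$--Lipschitz.

\begin{lemma}\label{L:Complete}
Let $\Gamma<\Gamma_\ell$ be torsion free of finite index. Then every component of $Y/\Gamma$ is a complete $K$--rational hyperbolic manifold of finite volume.
\end{lemma}

\begin{proof}
The cusps of an arithmetic subgroup of $\Ort(R(u))$ are at rational isotropic lines. So for $r>0$ the set $\{h\ge r\}\subset H(u)$ is compact modulo the stabilizer of $u$. There are finitely many orbits of sheets and the walls are locally finite. Hence $\{h\ge r\}$ is compact in $Y/\Gamma$. Since $\log h$ is Lipschitz, $Y/\Gamma$ is complete.

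A \emph{$K$--chart} on a chamber of $H(u)$ is the restriction of a $K$--linear isometry $R(u)_K\to(V\perp\cH)_K$, extended to real points. Such charts exist, since $R(u)\cong U_I\perp\cH$ and $\Pi$ induces an isometry $(U_I)_K\to V_K$ by (S4).

Continue a $K$--chart analytically across a wall $u'$ into the sheet $u^*$. Its restriction to the nondegenerate hyperplane $R(u')$ has exactly two isometric extensions to $R(u^*)_\R$, and they differ by a reflection. By Witt's theorem over $K$, both are defined over $K$. So the continuation is again a $K$--chart. The elements of $\Gamma$ are rational, so they also take $K$--charts to $K$--charts. Hence the holonomy of every loop lies in the $K$--points of the orthogonal group of the rational space $V\perp\cH$.
\end{proof}

\subsection{The distinguished cusp}

\begin{lemma}\label{L:Cusp}
The set $\{h<\delta\}\subset Y$ has a $B$--invariant component $\cN$ that is $B$--equivariantly isometric to the horoball $\cP\times(1/\delta,\infty)$ with the metric $(\ell^2Q(dz)+dt^2)/t^2$.
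\end{lemma}

\begin{proof}
Each $n$--cell of $\cP$ lies in an affine subspace
\[
F=\{z\in\bE_\R:f_\alpha(z)=k_\alpha\text{ for }\alpha\in\Sigma(I)\},
\]
where $I$ is independent, $k_\alpha\in\Z$, and $k_c=0$ for $c\in\cC$. The vectors $u_\alpha=\hat\nu_\alpha+\ell k_\alpha v_\infty$ form a sheet $u$. By \eqref{E:Pairing}, $p(z,t)\in H(u)$ if and only if $z\in F$. In the coordinates $(z,t)$ the hyperbolic metric has the stated form. By (H2), $h(p(z,t))=1/t$ for $t>1/\delta$.

Let $u_\beta$ be the vector of a wall meeting the region $t>1/\delta$. By (H1) it is orthogonal to $v_\infty$. So $u_\beta=e+jv_\infty$ with $e\in\nu_\beta+\ell L$. The Gram conditions show that $e-\nu_\beta\in N_I^\perp=U_I$, and that the projections of $e$ and $\nu_\beta$ to $U_I$ have the same length. Thus $e-\nu_\beta$ has squared length at most $4\kappa$. This squared length lies in $(\ell^2/D)\Z$, so $e=\nu_\beta$. Hence $u_\beta=\hat\nu_\beta+\ell kv_\infty$ for an integer $k$. Conversely, every vector of this form defines a wall.

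So in this region the walls are exactly the hyperplanes $f_\beta(z)\in\Z$. The cells of $\cP$ are among the regions that these hyperplanes cut out of the subspaces $F$. At a corner of the staircase $\mathcal{S}$, the negative side of one coordinate meets the positive side of the other, which is our gluing rule. Therefore $p$ defines an injective local isometry $\cP\times(1/\delta,\infty)\to Y$, and this map is $B$--equivariant. Its image $\cN$ is connected and open. It is closed in $\{h<\delta\}$, because convergence of the vectors $p(z,t)$ implies convergence of $z$ and $t$.
\end{proof}

\subsection{Orbifold to manifold promotion}

\begin{lemma}[compare \cite{M1,M3}]\label{L:Separate}
We have $\bigcap_m\Gamma_m=B$, and $\Gamma_{m!}$ is torsion free for all large $m$.
\end{lemma}

\begin{proof}
Take closures in $\GL(\bL\otimes\widehat\Z)$. For a translation $\lambda\in\Lambda$, the matrix entries in \eqref{E:Action} are integer polynomials in $\lambda$, and $\tau$ is an injective linear function of $\lambda$. So the closure $\overline\Lambda$ is a copy of $\Lambda\otimes\widehat\Z$, and its integral elements are those of $\Lambda$. Since $\overline B=B\overline\Lambda$, we get $\bigcap_m\Gamma_m=\overline B\cap\GL(\bL)=B$.

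Next, $\overline B$ is torsion free. Suppose $\lambda\gamma$ has prime order $r$, with $\lambda\in\overline\Lambda$ and $\gamma\in B$. Then $\bar\gamma$ has order $r$, so $\gamma^r\in\Lambda$, and
\[
(1+\bar\gamma+\dots+\bar\gamma^{r-1})\lambda+\gamma^r=0 .
\]
An integer linear system that is solvable over $\widehat\Z$ is solvable over $\Z$. This would give an element of order $r$ in $B$.

Suppose every $\Gamma_{m!}$ contained an element of prime order. These orders are bounded. So a subsequence of the elements has a fixed order $r$ and converges to some $g\in\overline B$ with $g^r=1$. By Minkowski's lemma each term is nontrivial modulo $3$. Hence $g\ne1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Slab}]
The stabilizer $\Delta$ of $\cN$ in $\Gamma_\ell$ preserves $h$, so it acts properly on each level $\cP\times\{t\}$. The subgroup $B$ acts cocompactly there, so $[\Delta:B]$ is finite. By Lemma \ref{L:Separate} there is $m\ge\ell$ such that $\Gamma=\Gamma_{m!}$ is torsion free and $\Gamma\cap\Delta=B$. Since $\cN$ is a component of a $\Gamma$--invariant open set, $\cN/B$ embeds in $Y/\Gamma$.

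By Lemma \ref{L:Complete}, the component of $Y/\Gamma$ containing $\cN/B$ is a $K$--rational hyperbolic manifold. By Lemma \ref{L:Cusp}, $\cN/B$ is a cusp end with cross-section similar to $\cP/B$. Lemma \ref{L:Flat} finishes the proof.
\end{proof}

\section{Cusp shapes of $K$--rational manifolds}

\subsection{Quadratic fields}

A \emph{circuit} is a minimal linearly dependent set of vectors. It carries a linear relation that is unique up to scale, and all coefficients of this relation are nonzero. The hypothesis on holonomy is used only in the next lemma.

\begin{lemma}\label{L:Circuits}
Let $\theta<\Ort(V)$ be finite, and suppose every isotypic component of $V$ is scalar or has dimension at most three. Let $S$ be a rational, symmetric, positive definite endomorphism of $V$ commuting with $\theta$. Then there are a finite $\theta$--invariant set $A\subset V\setminus\{0\}$ and positive rationals $\rho_a$, constant on orbits, such that:
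\begin{description}
\item[(a)] $Sx=\sum_{a\in A}\rho_a\ip{a,x}a$;
\item[(b)] if $\sum k_aa=0$ is the relation of a circuit in $A$, then the sum of the $k_a$ over some $\theta$--orbit is nonzero.
\end{description}
\end{lemma}

\begin{proof}
The isotypic components are orthogonal and $S$--invariant. We choose each vector of $A$ inside a component, and then every circuit lies in a single component. So we may assume that $V$ is isotypic.

Diagonalize the form $\ip{Sx,x}$ over $\Q$ and average over $\theta$. This gives (a). Condition (b) holds for every circuit that meets some orbit exactly once, so we consider the other circuits.

If $V$ is scalar, such a circuit is a pair $\{a,-a\}$ within one orbit, and its two coefficients are equal. If $\dim V=2$, such a circuit has at most three elements and therefore lies in one orbit. It then consists of at most three points on a circle. These are affinely independent, so the coefficients do not sum to zero.

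In the remaining case $V$ is irreducible of dimension three. By the classification of crystal classes, $\theta$ is one of the five cubic point groups. It is absolutely irreducible, and it permutes up to sign an orthogonal basis $e_1,e_2,e_3$ of $V$ whose vectors have equal length. Then $S$ is a scalar, and we take $A=\{\pm e_1,\pm e_2,\pm e_3\}$ instead. The only circuits are the pairs $\{e_i,-e_i\}$, whose two coefficients are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Holonomy}]
Let $K=\Q(\sqrt d)$ with Galois involution $\sigma$, and let $M=V_\R/B$ with $B<V_K\rtimes\Ort(V)$. Let $j\colon W=\Lambda\otimes\Q\to V_K$ be the inclusion, and view $B$ as a Bieberbach group on $W$.

We first rescale. For positive $\beta\in K$, write $\beta j=P_1+\sqrt d\,P_2$ with $\theta$--equivariant rational maps $P_i\colon W\to V$. With $\epsilon=\sigma(\beta)/\beta$ we have
\[
P_1=\tfrac\beta2(j+\epsilon\,\sigma j),\qquad \sqrt d\,P_2=\tfrac\beta2(j-\epsilon\,\sigma j).
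\]
The map $j\colon W_\R\to V_\R$ is invertible, and $\epsilon$ can be made arbitrarily small. So we can arrange that $P_1$ is invertible and that $T=P_2P_1^{-1}$ is close to the scalar $1/\sqrt d$. Then $T=T_++T_-$, with $T_+$ symmetric and positive definite and $T_-$ skew. Both are rational and commute with $\theta$. Identify $W$ with $V$ by $P_1$. Now $B<V\rtimes\theta$, and $M$ is similar to $V_\R/B$ with the metric $|x+\sqrt d\,Tx|^2$.

Apply Lemma \ref{L:Circuits} to $T_+$. Multiply $A$ by an integer and adjust the $\rho_a$, so that $\ip{a,\tau}\in\Z$ for all $a\in A$ and all translation parts $\tau$ of elements of $B$. Put
\[
\xi_a(x)=\ip{a,x}+c_a,\qquad w_a=\sqrt d\,\rho_aa,\qquad P_0=1+\sqrt d\,T_-,
\]
where the $c_a\in\Q$ are constant on orbits. Then (S1) holds.

For each of the finitely many circuits, fix an integer relation $\sum k_aa=0$. By Lemma \ref{L:Circuits}(b), $\sum k_ac_a$ is a nonzero linear function of the orbit constants. Choose these constants small and outside the kernels of all such functions. Then $0<|\sum k_a\xi_a|<1$ for every circuit. Every dependent set contains a circuit, so (S2) holds.

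Since $T_-$ is skew, $\ip{P_0x,x}=|x|^2$. So $P_0$ is invertible, and $\ip{x,P_0^{-1}x}>0$ for $x\ne0$. For independent $I$, the matrix $(\ip{a,P_0^{-1}b})_{a,b\in I}$ therefore has positive definite symmetric part, and hence positive determinant. This gives (S3).

Finally, $\Pi(x,s)=x+\sqrt d\,(T_-x+\sum\rho_as_aa)$, so
\[
|\Pi(x,s)|^2=|x|^2+d\,\Big|T_-x+\sum_a\rho_as_aa\Big|^2+2\sqrt d\sum_a\rho_as_a\ip{a,x}.
\]
Every term of the last sum vanishes on every $U_I$. The rest is a $\theta$--invariant rational form, so (S4) holds. By Lemma \ref{L:Circuits}(a) we have $P=P_0+\sqrt d\,T_+=1+\sqrt d\,T$, and Theorem \ref{T:Slab} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Tori} and Corollary \ref{C:Low}]
Tori and manifolds of diagonal type have only scalar components. So Theorem \ref{T:Tori} follows from Theorem \ref{T:Holonomy} and Lemma \ref{L:Necessary}. By a theorem of Lutowski \cite{Lu}, the rational holonomy representation of a flat manifold other than a torus has at least two isotypic components. In dimension at most four, each of them then has dimension at most three.
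\end{proof}

\subsection{Multiquadratic fields}

\begin{proof}[Proof of Theorem \ref{T:Stable}]
It remains to show that (b) implies (a). Write $M=W_\R/B$ with a metric $g$ that is $K$--valued on $W$ and totally positive.

The $K$--valued quadratic forms on $W$ make up a $\Q$--vector space. Its real points are the tuples of real forms indexed by the embeddings of $K$. Consider the convex cone generated by the forms $\alpha^2\lambda^2$ with $\alpha\in K^\times$ and $\lambda\in W^*$. Since $K$ is dense in $K\otimes\R$, the closure of this cone contains all tuples of positive semidefinite forms. So $g$ is an interior point of the closure, and hence lies in the cone. As $g$ and the generators are rational points, $g$ is a positive rational combination of generators. A positive rational is a sum of rational squares, so the same holds with all coefficients equal to $1$. Apply this to $g/|\theta|$ and sum over $\theta$. We obtain
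\[
g=\sum_{i\in\mathcal{I}}\alpha_i^2\lambda_i^2 ,
\]
where $\mathcal{I}$ is a finite $\theta$--set, $\lambda_{\gamma i}=\lambda_i\circ\gamma^{-1}$, and $\alpha_{\gamma i}=\alpha_i>0$ for $\gamma\in\theta$.

Let $\mathcal{D}$ be the set of positive squarefree integers $d$ with $\sqrt d\in K$. Write $\alpha_i=\sum_{d\in\mathcal{D}}\alpha_{i,d}\sqrt d$, so that
\[
\alpha_{i,d}=\frac{\operatorname{Tr}_{K/\Q}(\alpha_i/\sqrt d)}{[K:\Q]} .
\]
Multiply all $\alpha_i$ by a positive element of $K$ whose other conjugates are sufficiently small in comparison. This rescales $g$ and makes every $\alpha_{i,d}$ positive.

Let $V=\Q^{\mathcal{I}}$ with its standard form, its standard basis $e_i$, and the permutation action of $\theta$. The map $(\lambda_i)_i$ embeds $W$ equivariantly in $V$, and $g$ is the restriction of $g'=\sum\alpha_i^2x_i^2$. Choose an invariant complement to $W$ and an invariant lattice $\Lambda'$ in it. Then $B'=\Lambda'\rtimes B$ is torsion free, so it is a Bieberbach group on $V$. The subspace $W_\R$ has stabilizer $B$ and is disjoint from its other translates. Hence $M$ is a totally geodesic submanifold of $(V_\R/B',g')$.

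We now build a slab system for $B'$. Choose a positive integer $N$ such that $Nx_i$ is integral on all translation parts of $B'$, for every $i$. Choose rationals $c_d$ that are distinct modulo $\Z$. Put $A=\mathcal{I}\times(\mathcal{D}\setminus\{1\})$ and
\[
\xi_{(i,d)}(x)=Nx_i+c_d,\qquad w_{(i,d)}=\frac{\alpha_{i,d}\sqrt d}{N}\,e_i,\qquad P_0=\diag(\alpha_{i,1}).
\]
Condition (S1) is clear. A dependent set contains two elements $(i,d)$ and $(i,d')$, and the difference of their functions is $c_d-c_{d'}\notin\Z$. This gives (S2). The matrices in (S3) are diagonal with positive entries. On $U_I$, for each $i$, all but one of the coordinates $x_i$ and $s_{(i,d)}$ vanish. So (S4) holds with
\[
Q=\sum_i\alpha_{i,1}^2x_i^2+\sum_{(i,d)\in A}\frac{d\,\alpha_{i,d}^2}{N^2}\,s_{(i,d)}^2 .
\]
Since $P=\diag(\alpha_i)$, Theorem \ref{T:Slab} realizes $(V_\R/B',g')$ as a cusp shape.
\end{proof}

\section{Examples and low dimensional considerations}

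For hyperbolic $4$--manifolds, Theorem \ref{T:Tori} becomes a local test.

\begin{cor}\label{C:Three}
Let $K$ be a real quadratic field, and let $g$ be a flat metric on the $3$--torus whose Gram matrix has entries in $K$. Then $g$ is a cusp shape of a $K$--rational hyperbolic $4$--manifold if and only if the ramification set of the even Clifford algebra of $g$ is a union of pairs of distinct Galois conjugate places.
\end{cor}

\begin{proof}
Ternary forms over $K$ are classified up to a scalar by their even Clifford algebras, which are quaternion algebras. So $g$ is a $K$--shape if and only if its algebra is $\mathcal{B}\otimes K$ for a quaternion algebra $\mathcal{B}$ over $\Q$. Such a $\mathcal{B}$ is definite, because $g$ is. The algebra $\mathcal{B}\otimes K$ ramifies exactly above those places of ramification of $\mathcal{B}$ that split in $K$. Every finite set of split places arises in this way, since an inert prime can be added to correct the parity.
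\end{proof}

\begin{exa}
The rectangular $3$--torus with sides $1$, $1$, $\sqrt{2+\sqrt2}$ is a cusp shape of a $\Q(\sqrt2)$--rational hyperbolic $4$--manifold, although its side ratio lies in no multiquadratic field. Indeed, put $b=1/\sqrt2$ and $a=1+b$, so that $a^2+b^2=2+\sqrt2$. The vectors
\[
(a,b,0),\qquad(-b,a,0),\qquad(0,0,2+\sqrt2)
\]
span a lattice in $\Q(\sqrt2)^3$ of the required shape.
\end{exa}

\begin{exa}
The rectangular $3$--torus with sides $1$, $1$, $\sqrt{3+\sqrt2}$ is not a cusp shape of any $\Q(\sqrt2)$--rational hyperbolic $4$--manifold. Its algebra $(-1,-3-\sqrt2)$ ramifies at the prime $(3+\sqrt2)$ of norm $7$, but not at the conjugate prime. Its Gram matrix is totally positive. By Theorem \ref{T:Stable}, it is therefore similar to a totally geodesic subtorus of a cusp cross-section of a $\Q(\sqrt2)$--rational manifold of higher dimension.
\end{exa}

\begin{exa}
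Let
\[
T=\begin{pmatrix}2&1&0\\1&2&1\\0&1&3\end{pmatrix},\qquad \Lambda=(1+\sqrt2\,T)\Z^3 .
\]
By Theorem \ref{T:Tori}, $\R^3/\Lambda$ is a cusp shape. Its Gram matrix is $(1+2T^2)+2\sqrt2\,T$. The characteristic polynomial $t^3-7t^2+14t-7$ of $T$ is irreducible, and $(1+2T^2)^{-1}T$ generates the cubic field $\Q[T]$. An orthogonal splitting of $\Lambda\otimes\Q$ would be invariant under this matrix, so there is none. Thus no finite cover of $\R^3/\Lambda$ is a nontrivial Riemannian product. By contrast, every cusp cross-section of an arithmetic hyperbolic manifold is covered by a product of circles.
\end{exa}

\end{document}
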